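\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Lower tail of the stochastic six-vertex model]{A short proof of the lower tail large deviation principle for the stochastic six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Das, Liao and Mucciconi that the height function $\h$ of the stochastic six-vertex model satisfies a lower tail Large Deviation Principle (LDP) with speed $N^2$, whose rate function is convex and has a variational formula in terms of an energy integral.

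We read Borodin's identity for the $q$-Laplace transform of $\h$ as an equality of polynomials. Comparing coefficients expresses $\Pr(\h\ge k)$, up to a factor bounded in terms of $q$ alone, through the $k$ largest eigenvalues of a positive definite matrix. The min-max principle shows that each eigenvalue is at most $q$ times the previous one. Hence the tail probabilities are log-concave up to a constant factor, and the LDP follows by taking the Legendre transform of a piecewise linear function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and main results}
The stochastic six-vertex model (S6V) of Gwa and Spohn \cite{GS92} is a random family of up-right paths in $\Z_{\ge1}^2$, with at most one path on each edge. We work with the \emph{step initial condition}: one path enters each vertex $(1,j)$ from the left, and nothing enters the quadrant from below. Fix $a,q\in(0,1)$ and put $b:=(1-a)/(1-aq)$. The vertices $(i,j)$ are sampled in order of increasing $i+j$, using independent randomness, as follows.
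\begin{itemize}
\item A path arriving alone from the left goes straight with probability $b$, and otherwise turns up.
\item A path arriving alone from below goes straight with probability $qb$, and otherwise turns right.
\item If two paths arrive, both outgoing edges are occupied. If none arrives, neither is.
\end{itemize}
The \emph{height function} $\h(M,N)\in\{0,\dots,N\}$ counts the occupied edges $(M-1,j)\to(M,j)$ with $1\le j\le N$. By the law of large numbers of Borodin, Corwin and Gorin \cite[Theorem 1.1]{BCG16}, for every $\kappa>0$ we have, in probability,
\begin{equation}\label{e.lln}
\frac{\h(\lfloor\kappa N\rfloor,N)}{N}\longrightarrow\gamma_\kappa:=
\begin{cases}
1-\kappa, & \kappa\le a,\\
(1-\sqrt{a\kappa})^2/(1-a), & a<\kappa<a^{-1},\\
0, & \kappa\ge a^{-1}.
\end{cases}
\end{equation}
The events $\{\h\ge sN\}$ with $s>\gamma_\kappa$ are customarily called the lower tail, because it is $-\h$ that has Tracy--Widom fluctuations. Das, Liao and Mucciconi \cite{DLM24} determined their probabilities on the scale $e^{-N^2}$. The purpose of this paper is to give a simpler proof of their theorem.

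The new ingredient is the following statement for finite $M$ and $N$. Define
\[
G_{M,N}(\zeta):=\Ex\bigg[\prod_{j=1}^{\h(M,N)}(1+\zeta q^{j-1})\bigg],\qquad
D:=\prod_{j\ge1}\frac1{1-q^j},\qquad \eta:=\log q^{-1}.
\]

\begin{theorem}\label{t.tail}
There is $K=K(a,q)$ such that the following holds. For all $M\ge2$ and $N\ge1$ there are real numbers $0\le t_1\le\dots\le t_N\le K(M+N)$ with
\begin{equation}\label{e.factor}
G_{M,N}(\zeta)=\prod_{j=1}^N\big(1+\zeta q^{t_j+j-1}\big).
\end{equation}
Moreover, for all integers $0\le k\le N$,
\begin{equation}\label{e.tail}
D^{-1}q^{t_1+\dots+t_k}\le\Pr\big(\h(M,N)\ge k\big)\le D\,q^{t_1+\dots+t_k}.
\end{equation}
\end{theorem}

Since $k\mapsto t_1+\dots+t_k$ is convex and non-decreasing, \eqref{e.tail} gives, for all integers $k_1,k_2\ge0$,
\begin{equation}\label{e.logconcave}
\Pr\big(\h(M,N)\ge k_1\big)\,\Pr\big(\h(M,N)\ge k_2\big)\le D^4\,\Pr\Big(\h(M,N)\ge\Big\lfloor\frac{k_1+k_2}2\Big\rfloor\Big)^2 .
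\end{equation}
In \cite[Theorem 1.1]{DLM24} this inequality appears with a prefactor $N^2\mathsf C^{(MN)^{4/5}}$, where $\mathsf C=(qb(1-b))^{-2}$, and with the midpoint lowered by $4(MN)^{2/5}$. The authors ask whether these diverging terms can be reduced or removed. By \eqref{e.logconcave}, both can be replaced by constants.

From Theorem \ref{t.tail} we deduce the LDP. The function $\mathcal F_\kappa$ in its statement is the energy integral defined in Section \ref{s.rate}.

\begin{theorem}[{\cite[Theorem 1.2]{DLM24}}]\label{t.ldp}
For every $\kappa>0$ and $s\in[0,1]$,
\begin{equation}\label{e.ldp}
\lim_{N\to\infty}-\frac1{N^2}\log\Pr\big(\h(\lfloor\kappa N\rfloor,N)\ge sN\big)
=\Phi^{(-)}_\kappa(s):=\sup_{y\in\R}\Big[\mathcal F_\kappa(y)-\frac\eta2(s-y)^2\Big].
\end{equation}
The function $\Phi^{(-)}_\kappa$ is non-negative, non-decreasing, convex and Lipschitz on $[0,1]$. It satisfies $\Phi^{(-)}_\kappa(\gamma_\kappa)=0$ and $\Phi^{(-)}_\kappa(1)=\kappa\log\frac{1-aq}{1-a}$.
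\end{theorem}

The proof in \cite{DLM24} starts from an identity of Borodin \cite{Bor18}, in the form given in \cite{BO17}, and interprets the $q$-Laplace transform of $\h$ as a tail probability of $\h$ plus an independent shift. The shift changes the rate function, and most of the work goes into removing it. This takes an injection on pairs of height surfaces to get approximate convexity, the explicit calculation of an equilibrium measure and its energy to get continuity at $s=1$, an equicontinuity argument, and a deconvolution lemma from \cite{DLM25}. We start from the same identity and need none of these four steps. On the other hand, our proof of \eqref{e.logconcave} depends on exact solvability, whereas the injection of \cite{DLM24} does not.

We mention some related work. Moderate deviation bounds for the S6V were obtained in \cite{LS23} for stationary data and in \cite{DHS24} for step data. Ghosal and Silva \cite{GS25} found the sharp constants for step data by a Riemann--Hilbert analysis. For the $q$-deformed polynuclear growth model, the lower tail LDP was proved in \cite{DLM25}, and its rate function was made explicit in \cite{CMR26}.

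\subsubsection{The energy integral}\label{s.rate}
Let $\mathcal A$ be the set of probability densities $\phi$ on $[0,\infty)$ with $\phi\le1$. For $\kappa\ge1$ and $y\in\R$ set
\begin{align}
V_{\kappa,y}(x)&:=x\log a^{-1}+\eta\min(x,y)-\int_x^{x+\kappa-1}\log u\dd u,\notag\\
I_{\kappa,y}(\phi)&:=\iint\Big[-\log|x-x'|+\tfrac12V_{\kappa,y}(x)+\tfrac12V_{\kappa,y}(x')\Big]\phi(x)\phi(x')\dd x\dd x',\label{e.energy}\\
F_\kappa(y)&:=\inf_{\phi\in\mathcal A}I_{\kappa,y}(\phi).\notag
\end{align}
For any continuous potential that exceeds $2\log(1+x^2)$ for large $x$, and in particular for $V_{\kappa,y}$, this infimum is finite and is attained at a compactly supported density \cite[Theorem 2.1]{DS97}. With the convention $0\log0=0$, put
\begin{align*}
C_\kappa&:=\tfrac12\big[\kappa^2\log\kappa-(\kappa-1)^2\log(\kappa-1)-3\kappa\big],\\
\mathcal E_\kappa(y)&:=F_\kappa(y)-\eta y-\kappa\log(1-a)+\tfrac12\log a+C_\kappa .
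\end{align*}
Finally, for any $\kappa>0$, write $\rho:=\min(\kappa,1)$ and $\hat\kappa:=\max(\kappa,\kappa^{-1})$, and define
\begin{equation}\label{e.F}
\mathcal F_\kappa(y):=\frac{\eta y^2}2-\eta\int_0^{1-\rho}(y-u)_+\dd u+\rho^2\,\mathcal E_{\hat\kappa}\Big(\frac{y-1+\rho}{\rho}\Big).
\end{equation}
This combines the two formulas given in \cite[Section 1.1.1]{DLM24} for $\kappa\ge1$ and $\kappa<1$. The properties of $\mathcal F_\kappa$ found there play no role in our proof of the LDP, and come out of it as by-products.

\begin{theorem}[{\cite[Theorem 1.3]{DLM24}}]\label{t.F}
On $[0,\infty)$, the function $\mathcal F_\kappa$ is non-negative, non-decreasing and convex, and has an $\eta$-Lipschitz derivative. It vanishes at $\gamma_\kappa$, and equals $\frac\eta2(y-1)^2+\kappa\log\frac{1-aq}{1-a}$ for all large $y$.
\end{theorem}

For $y\le0$ we shall see that \eqref{e.F} equals $\eta y^2/2$. Negative $y$ therefore do not affect the supremum in \eqref{e.ldp}, and one may equally well set $\mathcal F_\kappa=0$ there.

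\subsection{Proof ideas}

\subsubsection{Log-concavity}
The coefficient of $\zeta^k$ in $\prod_{j\le\h}(1+\zeta q^{j-1})$ vanishes if $\h<k$, and is within a factor $D$ of $q^{\binom k2}$ if $\h\ge k$. So the tail probabilities can be read off the coefficients of $G_{M,N}$, and no shift has to be removed. By Borodin's identity, $G_{M,N}$ is a multiplicative expectation for the Meixner ensemble. It therefore factors over the eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$ of multiplication by $q^x$, compressed to polynomials of bounded degree. Such factorizations are a standard tool for determinantal processes; see \cite{HKPV06}.

The monotonicity of the $t_j$ amounts to $\alpha_{j+1}\le q\alpha_j$. To prove this, we give up one dimension by asking a test polynomial to vanish at the origin, and then move it one step to the left, which gains a factor $q^{-1}$. As $q\uparrow1$, the inequality becomes the classical fact that the zeros of a Meixner polynomial are at least one apart. See \cite{KZ09} for such bounds, and \cite[Section 3.11]{KV24} for a proof that also compares a weight with its shift.

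\subsubsection{The LDP}
Put $x_j=(t_j+j-1)/N$. By \eqref{e.factor}, the quantity $\eta^{-1}N^{-2}\log G_{M,N}(q^{-yN})$ is close to the convex function $N^{-1}\sum_j(y-x_j)_+$. The Legendre transform of this function at $k/N$ is $N^{-1}(x_1+\dots+x_k)$, which determines $\Pr(\h\ge k)$ through \eqref{e.tail}. It remains to find the limit of $N^{-2}\log G_{M,N}(q^{-yN})$. As in \cite{DLM24}, this is done by Laplace's method for discrete log-gases, which goes back to Johansson \cite{Joh00}; see also \cite{DD22}. We claim no novelty for that step, but include a short proof.

Apart from textbook facts, we import three results, all of which are also used in \cite{DLM24}. They are Borodin's identity, the compact support statement in Section \ref{s.rate}, and \eqref{e.lln}. The last is needed only for the values at $\gamma_\kappa$.

\subsection*{Outline}
Section \ref{s.tail} proves Theorem \ref{t.tail}. Section \ref{s.gas} computes the growth rate of $G_{M,N}$. Section \ref{s.ldp} combines the two to prove Theorems \ref{t.ldp} and \ref{t.F}.

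\subsection*{Notation and conventions}
We write $u_+=\max(u,0)$. Constants and error terms may depend on $a,q,\kappa$ and, in Section \ref{s.gas}, on $y$. We repeatedly use the bound
\begin{equation}\label{e.plus}
0\le\log(1+q^{-u})-\eta u_+\le\log2,\qquad u\in\R.
\end{equation}

\section{Log-concave bounds for the tail probabilities}\label{s.tail}

In this section we fix $M\ge2$ and $N\ge1$ and prove Theorem \ref{t.tail}. We factor $G_{M,N}$ in Section \ref{s.factor}, locate its zeros in Section \ref{s.gap}, and compare coefficients in Section \ref{s.coeff}.

\subsection{Factorization of the generating polynomial}\label{s.factor}
Let $s_\lambda(1^m)=\prod_{1\le i<j\le m}\frac{\lambda_i-i-\lambda_j+j}{j-i}$ be the Schur polynomial evaluated at $m$ ones, with the value $0$ if $\lambda$ has more than $m$ parts.

\begin{proposition}[{\cite[Example 4.3 and Corollary 4.4]{Bor18}, \cite[Proposition 8.4]{BO17}}]
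As polynomials in $\zeta$,
\[
G_{M,N}(\zeta)=(1-a)^{N(M-1)}\sum_\lambda a^{|\lambda|}s_\lambda(1^N)s_\lambda(1^{M-1})\prod_{i=1}^N\big(1+\zeta q^{\lambda_i+N-i}\big),
\]
where the sum is over all partitions.
\end{proposition}

Put $n:=\min(M-1,N)$ and $d:=|M-1-N|$. Only partitions with at most $n$ parts contribute. We encode them by $\ell_i=\lambda_i+n-i$, so that $\ell$ ranges over $\mathbb W^n:=\{\ell\in\Z^n:\ell_1>\dots>\ell_n\ge0\}$, and the empty partition becomes $\delta:=(n-1,\dots,1,0)$. Set
\[
w(x):=a^x\binom{x+d}{d},\qquad W(\ell):=\prod_{i<j}(\ell_i-\ell_j)^2\prod_{i=1}^nw(\ell_i).
\]
The product formula for $s_\lambda(1^m)$ gives $a^{|\lambda|}s_\lambda(1^n)s_\lambda(1^{n+d})=W(\ell)/W(\delta)$. Hence
\begin{equation}\label{e.GZ}
G_{M,N}(\zeta)=Z(\zeta q^{N-n})\prod_{j=1}^{N-n}(1+\zeta q^{j-1}),\qquad
Z(\zeta):=\frac{(1-a)^{n(n+d)}}{W(\delta)}\sum_{\ell\in\mathbb W^n}W(\ell)\prod_{i=1}^n(1+\zeta q^{\ell_i}).
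\end{equation}
In particular $Z(0)=1$.

On the space $\mathcal P$ of real polynomials of degree less than $n$, consider the Rayleigh quotient
\[
R(p):=\frac{\sum_{x\in\Z_{\ge0}}q^xp(x)^2w(x)}{\sum_{x\in\Z_{\ge0}}p(x)^2w(x)}\in(0,1],\qquad p\ne0.
\]
By the spectral theorem, there are a basis $p_1,\dots,p_n$ of $\mathcal P$ and numbers $1\ge\alpha_1\ge\dots\ge\alpha_n>0$ such that
\[
\sum_xp_i(x)p_j(x)w(x)=\mathbf 1_{i=j},\qquad\sum_xq^xp_i(x)p_j(x)w(x)=\alpha_j\mathbf 1_{i=j}.
\]

\begin{lemma}\label{l.det}
We have $Z(\zeta)=\prod_{j=1}^n(1+\zeta\alpha_j)$.
\end{lemma}

\begin{proof}
The Vandermonde product $\prod_{i<j}(\ell_i-\ell_j)$ is a constant multiple of $\det[p_i(\ell_j)]$. By the Cauchy--Binet formula, $Z(\zeta)$ is thus a constant multiple of
\[
\det\Big[\sum_xp_i(x)p_j(x)w(x)(1+\zeta q^x)\Big]_{i,j=1}^n=\prod_{j=1}^n(1+\zeta\alpha_j).
\]
Setting $\zeta=0$ shows that the constant is $1$.
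\end{proof}

\subsection{Separation of the eigenvalues}\label{s.gap}
The next lemma is the source of the convexity of the rate function.

\begin{lemma}\label{l.gap}
For $1\le j<n$ we have $\alpha_{j+1}\le q\alpha_j$.
\end{lemma}

\begin{proof}
Let $S$ consist of the polynomials in the span of $p_1,\dots,p_{j+1}$ that vanish at $0$. Then $\dim S\ge j$, and $R\ge\alpha_{j+1}$ on $S\setminus\{0\}$. For $p\in S$ put
\[
(Tp)(x):=\frac{x+1+d}{x+1}\,p(x+1).
\]
Since $p(0)=0$, this is a polynomial of the same degree as $p$. So $T:S\to\mathcal P$ is linear and injective. From $w(x-1)=a^{-1}\frac{x}{x+d}\,w(x)$ we get
\[
(Tp)(x-1)^2\,w(x-1)=a^{-1}\Big(1+\frac dx\Big)p(x)^2w(x),\qquad x\ge1.
\]
For $p\ne0$, let $X\ge1$ be a random integer with law proportional to $p(x)^2w(x)$. The functions $q^x$ and $1+d/x$ are both non-increasing, so they have non-negative covariance under this law. Therefore
\[
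qR(Tp)=\frac{\Ex[q^X(1+d/X)]}{\Ex[1+d/X]}\ge\Ex[q^X]=R(p)\ge\alpha_{j+1}.
\]
Thus $R\ge q^{-1}\alpha_{j+1}$ on the nonzero elements of $TS$, a space of dimension at least $j$. The min-max principle gives $\alpha_j\ge q^{-1}\alpha_{j+1}$.
\end{proof}

A crude bound on the last eigenvalue will take care of the endpoint $s=1$.

\begin{lemma}\label{l.last}
There is $K=K(a,q)>0$ such that $\alpha_n\ge q^{K(n+d)}$.
\end{lemma}

\begin{proof}
Choose $\e\in(0,1)$ with $a':=a(1+\e)^2<1$. Let $p$ be a multiple of $p_n$ with $\max_{0\le i<n}|p(i)|=1$. For $j<n$, the $j$-th forward difference of $p$ at $0$ has modulus at most $2^j$. Newton's interpolation formula gives, for $x\in\Z_{\ge0}$,
\[
|p(x)|\le\sum_{j<n}2^j\binom xj\le(2/\e)^n(1+\e)^x.
\]
The denominator of $R(p)=\alpha_n$ is therefore at most $(2/\e)^{2n}(1-a')^{-d-1}$. The numerator is at least $(aq)^n$, as we see by keeping a single term with $x<n$ and $|p(x)|=1$.
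\end{proof}

\subsection{Comparison of coefficients}\label{s.coeff}

\begin{proof}[Proof of Theorem \ref{t.tail}]
Set $t_1=\dots=t_{N-n}=0$, and define $t_{N-n+j}$ for $1\le j\le n$ by $\alpha_j=q^{t_{N-n+j}+j-1}$. Then \eqref{e.factor} follows from \eqref{e.GZ} and Lemma \ref{l.det}. The inequalities $0\le t_1\le\dots\le t_N\le K(M+N)$ follow from $\alpha_1\le1$ and Lemmas \ref{l.gap} and \ref{l.last}.

Write $[\zeta^k]$ for the coefficient of $\zeta^k$. We claim that for any real $u_1\le\dots\le u_r$ and any $0\le k\le r$,
\begin{equation}\label{e.coeff}
q^{u_1+\dots+u_k}\le q^{-\binom k2}\,[\zeta^k]\prod_{j=1}^r\big(1+\zeta q^{u_j+j-1}\big)\le D\,q^{u_1+\dots+u_k}.
\end{equation}
Indeed, the middle expression is the sum of $q^{\sum_iu_{j_i}}\,q^{\sum_i(j_i-i)}$ over $1\le j_1<\dots<j_k\le r$. The term with $j_i=i$ gives the lower bound. In every term the first factor is at most $q^{u_1+\dots+u_k}$, and different terms give different partitions $(j_k-k,\dots,j_1-1)$. Since $\sum_\lambda q^{|\lambda|}=D$, the upper bound follows.

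Let $g_k:=q^{-\binom k2}[\zeta^k]G_{M,N}(\zeta)$ and $\h=\h(M,N)$. Apply \eqref{e.coeff} with $u_j=0$ and $r=\h$ inside the expectation defining $G_{M,N}$, noting that the coefficient vanishes when $\h<k$. Then apply it with $u_j=t_j$ to \eqref{e.factor}. We obtain
\[
\Pr(\h\ge k)\le g_k\le D\,\Pr(\h\ge k),\qquad q^{t_1+\dots+t_k}\le g_k\le D\,q^{t_1+\dots+t_k},
\]
and \eqref{e.tail} follows.
\end{proof}

\begin{remark}
At most $M-1$ paths leave the first $M-1$ columns through the top of row $N$, so $\h\ge N-n$. We may thus cancel the first $N-n$ factors on both sides of \eqref{e.factor} before comparing coefficients. The sums in \eqref{e.coeff} then have at most $2^n$ terms, so \eqref{e.tail} and \eqref{e.logconcave} also hold with $2^n$ in place of $D$. Since $n\le\sqrt{MN}$ and $\mathsf C\ge16$, this recovers \cite[Theorem 1.1]{DLM24} with its stated constants.
\end{remark}

\section{Asymptotics of the multiplicative expectation}\label{s.gas}

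This section is devoted to the following limit. From Section \ref{s.tail} we use only formula \eqref{e.GZ}.

\begin{proposition}\label{p.G}
For all $\kappa>0$ and $y\in\R$,
\[
\lim_{N\to\infty}\frac1{N^2}\log G_{\lfloor\kappa N\rfloor,N}(q^{-yN})=\frac{\eta y^2}2-\mathcal F_\kappa(y).
\]
\end{proposition}

We first treat the factor $Z$, which depends on $M$ and $N$ only through $n$ and $d$.

\begin{lemma}\label{l.Z}
Let $\kappa\ge1$. If $n\to\infty$, $d/n\to\kappa-1$ and $y_n\to y$, then $n^{-2}\log Z(q^{-ny_n})\to-\mathcal E_\kappa(y)$.
\end{lemma}

\begin{proof}
For $\ell\in\mathbb W^n$ let $J_i:=[\ell_i/n,(\ell_i+1)/n)$ and $\phi_\ell:=\sum_i\mathbf 1_{J_i}\in\mathcal A$. Put $m_\ell:=\int(1+x)\phi_\ell(x)\dd x\ge1$. In \eqref{e.GZ} we may replace $W$ by its constant multiple
\[
\widetilde W(\ell):=\prod_{i\ne j}\frac{|\ell_i-\ell_j|}n\ \prod_{i=1}^n\bigg(a^{\ell_i}\prod_{r=1}^d\frac{\ell_i+r}n\bigg).
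\]
All error terms below are uniform in $\ell$.

\medskip\noindent\textbf{The weight of one configuration.}
Let $U$ be the difference of two independent uniform variables on $[0,1]$. For nonzero integers $k$ we have $\Ex\log|k+U|=\log|k|+O(1/|k|)$. Since $|\ell_i-\ell_j|\ge|i-j|$, and each of the $n$ diagonal terms below is $O(\log n)$,
\begin{align*}
\iint\log|x-x'|\,\phi_\ell(x)\phi_\ell(x')\dd x\dd x'&=\frac1{n^2}\sum_{i,j}\Ex\log\frac{|\ell_i-\ell_j+U|}n\\
&=\frac1{n^2}\sum_{i\ne j}\log\frac{|\ell_i-\ell_j|}n+O\Big(\frac{\log n}n\Big).
\end{align*}
Next let $x\in J_i$. The sum $\frac1n\sum_{r=1}^d\log\frac{\ell_i+r}n$ lies between the integrals of $\log u$ over $[\frac{\ell_i}n,\frac{\ell_i+d}n]$ and over $[\frac{\ell_i+1}n,\frac{\ell_i+1+d}n]$. The endpoints of both intervals are within $o(1)$ of $x$ and $x+\kappa-1$. As $\log u$ is integrable at $0$ and grows sublinearly,
\[
\frac1n\log\bigg(a^{\ell_i}\prod_{r=1}^d\frac{\ell_i+r}n\bigg)=-V_{\kappa,0}(x)+o(1)(1+x).
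\]
Integrating over $x\in J_i$, summing over $i$, and using the previous estimate, we find
\begin{equation}\label{e.weight}
n^{-2}\log\widetilde W(\ell)=-I_{\kappa,0}(\phi_\ell)+o(1)\,m_\ell .
\end{equation}
In the same way, \eqref{e.plus} and $(y-x)_+=y-\min(x,y)$ give
\begin{equation}\label{e.observable}
n^{-2}\sum_i\log(1+q^{\ell_i-ny_n})=\eta y-\eta\int\min(x,y)\phi_\ell(x)\dd x+o(1).
\end{equation}
For $\ell=\delta$ we have $\phi_\delta=\mathbf 1_{[0,1)}$, and
\[
I_{\kappa,0}(\phi_\delta)=\frac32-\frac12\log a-\int_0^1\!\int_x^{x+\kappa-1}\log u\dd u\dd x=-\frac12\log a-C_\kappa .
\]
Inserting \eqref{e.weight} and \eqref{e.observable} into the definition of $Z$, we arrive at
\[
n^{-2}\log Z(q^{-ny_n})=\kappa\log(1-a)-\tfrac12\log a-C_\kappa+\eta y+n^{-2}\log\Sigma_n+o(1),
\]
where
\[
\Sigma_n=\sum_{\ell\in\mathbb W^n}\exp\Big(-n^2\big[I_{\kappa,y}(\phi_\ell)+o(1)\,m_\ell\big]\Big).
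\]
It remains to show that $n^{-2}\log\Sigma_n\to-F_\kappa(y)$.

\medskip\noindent\textbf{Upper bound.}
The potential $V_{\kappa,y}$ is continuous and grows linearly, while $\log|x-x'|\le\log(1+x)+\log(1+x')$. Hence $I_{\kappa,y}(\phi_\ell)\ge2c\,m_\ell-C$ for some constants $c,C>0$. We also have $I_{\kappa,y}(\phi_\ell)\ge F_\kappa(y)$. Fix $\e\in(0,1)$ and average these two bounds with weights $\e$ and $1-\e$. For large $n$ and all $\ell$,
\[
I_{\kappa,y}(\phi_\ell)+o(1)\,m_\ell\ge(1-\e)F_\kappa(y)-\e C+\e c\,m_\ell .
\]
Since $n^2m_\ell\ge\sum_i\ell_i$, summing $n$ geometric series yields
\[
\Sigma_n\le e^{-n^2[(1-\e)F_\kappa(y)-\e C]}\,(1-e^{-\e c})^{-n}.
\]
Letting $n\to\infty$ and then $\e\downarrow0$ gives $\limsup n^{-2}\log\Sigma_n\le-F_\kappa(y)$.

\medskip\noindent\textbf{Lower bound.}
Let $\phi\in\mathcal A$ minimize $I_{\kappa,y}$, with support in $[0,A]$. Choose $u_i\in[0,A]$ with $\int_0^{u_i}\phi=(n-i)/n$, and set $\ell_i:=\lfloor nu_i\rfloor$. Because $\phi\le1$, we have $u_i-u_{i+1}\ge1/n$, so $\ell\in\mathbb W^n$. As $u_i\in J_i$, the distribution functions of $\phi_\ell$ and $\phi$ differ by at most $2/n$. Both densities are bounded by $1$, so $\phi_\ell\to\phi$ weakly in $L^2([0,A+1])$, and hence $\phi_\ell\otimes\phi_\ell\to\phi\otimes\phi$ weakly in $L^2([0,A+1]^2)$. The kernel in \eqref{e.energy} belongs to the latter space. Thus $I_{\kappa,y}(\phi_\ell)\to F_\kappa(y)$, while $m_\ell\le A+2$. Keeping only this term of $\Sigma_n$ gives $\liminf n^{-2}\log\Sigma_n\ge-F_\kappa(y)$.
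\end{proof}

\begin{proof}[Proof of Proposition \ref{p.G}]
For $M=\lfloor\kappa N\rfloor$ we have $n/N\to\rho$ and $d/n\to\hat\kappa-1$. Take $\zeta=q^{-yN}$ in \eqref{e.GZ}. The argument of $Z$ is $q^{-(yN-N+n)}$, and $(yN-N+n)/n\to(y-1+\rho)/\rho$. By Lemma \ref{l.Z} and \eqref{e.plus} respectively,
\[
\frac1{N^2}\log Z(\zeta q^{N-n})\to-\rho^2\mathcal E_{\hat\kappa}\Big(\frac{y-1+\rho}\rho\Big),\qquad
\frac1{N^2}\sum_{j=1}^{N-n}\log(1+\zeta q^{j-1})\to\eta\int_0^{1-\rho}(y-u)_+\dd u .
\]
By \eqref{e.F}, these limits add up to $\eta y^2/2-\mathcal F_\kappa(y)$.
\end{proof}

\section{Proof of the LDP}\label{s.ldp}

We now combine Theorem \ref{t.tail} with Proposition \ref{p.G}. Let $M=\lfloor\kappa N\rfloor\ge2$, take $t_1,\dots,t_N$ from Theorem \ref{t.tail}, and put
\[
x_j:=\frac{t_j+j-1}N,\qquad L_N(y):=\frac1N\sum_{j=1}^N(y-x_j)_+,\qquad L(y):=\frac{y^2}2-\frac{\mathcal F_\kappa(y)}\eta .
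\]
The points $x_j$ satisfy $x_{j+1}-x_j\ge1/N$ and lie in $[0,B]$, where $B:=K(\kappa+1)+1$.

\begin{proof}[Proof of Theorem \ref{t.ldp}]
By \eqref{e.factor} and \eqref{e.plus}, we have $N^{-2}\log G_{M,N}(q^{-yN})=\eta L_N(y)+O(1/N)$. So Proposition \ref{p.G} says that $L_N\to L$ pointwise. Each $L_N$ is $1$-Lipschitz, vanishes on $(-\infty,0]$, and has slope $1$ on $[B,\infty)$. The same is then true of $L$, and the convergence is uniform on $\R$.

For $s\in[0,1]$ let $L_N^*(s):=\sup_{y\in\R}[sy-L_N(y)]$, and define $L^*$ likewise. Then $L_N^*\to L^*$ uniformly. The suprema may be restricted to $y\in[0,B]$, so $L^*$ is $B$-Lipschitz. For $0\le k\le N$ we have $NL_N(y)\ge\sum_{j\le k}(y-x_j)$, with equality at $y=x_k$ (at $y=0$ if $k=0$). Therefore
\[
L_N^*\Big(\frac kN\Big)=\frac{x_1+\dots+x_k}N=\frac{t_1+\dots+t_k}{N^2}+\frac{k(k-1)}{2N^2}.
\]
Taking $k=\lceil sN\rceil$ in \eqref{e.tail}, we conclude that
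\begin{equation}\label{e.limit}
-\frac1{N^2}\log\Pr\big(\h(M,N)\ge sN\big)=\frac{\eta(t_1+\dots+t_k)}{N^2}+O(N^{-2})\longrightarrow\eta\Big(L^*(s)-\frac{s^2}2\Big).
\end{equation}
By the definition of $L$, the limit equals $\sup_y[\mathcal F_\kappa(y)-\frac\eta2(s-y)^2]$. This proves \eqref{e.ldp}, and shows that $\Phi^{(-)}_\kappa$ is Lipschitz.

Since $0\le t_1\le\dots\le t_N\le BN$, the piecewise linear interpolations of $k/N\mapsto\eta(t_1+\dots+t_k)/N^2$ are non-negative, non-decreasing and convex, and by \eqref{e.limit} they converge to $\Phi^{(-)}_\kappa$. The limit inherits these three properties. It vanishes at $0$, and by \eqref{e.lln} on $[0,\gamma_\kappa)$, so by continuity it vanishes at $\gamma_\kappa$. Finally, $\h(M,N)=N$ exactly when the lowest $N$ paths go straight through the first $M-1$ columns. This has probability $b^{N(M-1)}$, whence $\Phi^{(-)}_\kappa(1)=\kappa\log b^{-1}$.
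\end{proof}

\begin{proof}[Proof of Theorem \ref{t.F}]
The probability measures $N^{-1}\sum_j\delta_{x_j}$ on $[0,B]$ give each interval a mass at most its length plus $1/N$. A subsequential weak limit therefore has a density $\psi\le1$ supported in $[0,B]$, and $L(y)=\int(y-x)_+\psi(x)\dd x$. Thus $\mathcal F_\kappa(y)=\eta y^2/2$ for $y\le0$, and
\[
\mathcal F_\kappa(y)=\eta\int_0^y(y-x)\big(1-\psi(x)\big)\dd x,\qquad y\ge0.
\]
As $0\le1-\psi\le1$, this gives non-negativity, monotonicity, convexity and the Lipschitz bound on the derivative. Choosing $y=s=\gamma_\kappa$ in \eqref{e.ldp} gives $\mathcal F_\kappa(\gamma_\kappa)\le\Phi^{(-)}_\kappa(\gamma_\kappa)=0$. Lastly, every $y\ge B$ attains the supremum defining $L^*(1)$, and hence the one defining $\Phi^{(-)}_\kappa(1)$. For such $y$ we get $\mathcal F_\kappa(y)=\frac\eta2(y-1)^2+\Phi^{(-)}_\kappa(1)$.
\end{proof}

\end{document}
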